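\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Re{{\rm Re\,}}
\def\dbar{\bar\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[]{The openness problem for bundles of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, with optimal constants, the openness theorem for positively curved families of Hilbert norms that was conjectured by Berndtsson. We also show that for general Hilbert bundles, strong openness along sequences of metrics fails even after taking closures.
\end{abstract}
\maketitle

\section{Introduction}
If $u$ is plurisubharmonic, the exponents $p>0$ for which $e^{-pu}$ is integrable near a given point form an open interval. This was conjectured by Demailly and Koll\'ar, \cite{DK}, and proved by Berndtsson in \cite{B2}, by reducing it to a problem about Hilbert spaces. Let $E$ be a Hilbert space with a family of equivalent Hilbert norms $\|\cdot\|_s$, $s\geq 0$, such that the metric $\|\cdot\|_{\Re\zeta}$ has positive curvature over the right half plane (see section 2). For real $\lambda$, let $H_\lambda$ be the space of vectors with
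$$
\|h\|_{(\lambda)}^2:=\int_0^\infty e^{\lambda s}\|h\|_s^2\,ds<\infty .
$$
When $E$ has finite dimension, $H_\lambda=H_{\lambda+\epsilon}$ for some $\epsilon>0$. In infinite dimension, which is the case needed for the application, this is false. Berndtsson suggested that the vectors whose decay is strictly better than critical should still be {\it dense}. He left this open, and worked instead with an approximation that is good for one value of $s$ at a time, \cite[Theorem 3.3]{B2}. In \cite{B3} he identified the spaces $H_\lambda$, in finite rank, in terms of the Lelong numbers of the dual bundle, and again asked for an extension to infinite rank.

Since then the problems about a single plurisubharmonic function have been solved without answering these questions. Guan and Zhou, \cite{GZ}, proved the strong openness conjecture, Guan, \cite{G}, found its sharp effective form, and Nguyen and Wang, \cite{NW}, obtained a sharp form from the positivity of quotients of Bergman bundles. For general Hilbert bundles the closest result is a theorem of Lempert, \cite{L}, which assumes finite rank or finite generation.

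Our first theorem answers both of Berndtsson's questions, with no finiteness assumption.

\begin{thm} Let $\|\cdot\|_s$ be a family of Hilbert norms of positive curvature and let $\lambda$ be real. For every $\epsilon>0$ there is a linear map $h\mapsto h_\epsilon$ from $H_\lambda$ to $H_{\lambda+\epsilon}$ such that
\be\label{split}
\|h_\epsilon\|^2_{(\lambda+\epsilon)}+\frac1\epsilon\|h-h_\epsilon\|^2_0\leq\|h\|^2_{(\lambda)},
\ee
and $h_\epsilon$ tends to $h$ in the norm of $H_\lambda$ as $\epsilon\to 0$. Moreover, a continuous linear functional $\xi$ on $E$ vanishes on $H_\lambda$ if and only if its dual norms satisfy
\be\label{lelong}
\lim_{s\to\infty}\frac1s\log\|\xi\|^2_{*s}\leq\lambda .
\ee
\end{thm}

If the norms decrease with $s$, as they do in \cite{B2}, any vector in $H_{1+\epsilon}$ satisfies $\|h\|_s^2=O(e^{-(1+\epsilon)s})$. Such vectors are therefore dense in $H_1$, not only for $\|\cdot\|_0$ but for the stronger norm of $H_1$. In particular they are dense in $E$ as soon as $H_1$ is, and this last condition is of course necessary.

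The idea of the proof is already visible in rank one. Then $\|h\|_s^2$ is a logconcave function on the half line, and by a classical inequality, see \cite{KPB}, the moments of such a function satisfy $m_0m_2\leq 2m_1^2$. This says that {\it one over} the Laplace transform is convex. The point is that the reciprocal is a finite convex function on the whole line, equal to zero where the integral diverges, so openness is just the continuity of a convex function. We will show that this survives for operators. Write $\|h\|_s^2=\langle P(s)h,h\rangle$, using the scalar product at $s=0$, and put
$$
R_T(\lambda):=\Big(\int_0^T e^{\lambda s}P(s)\,ds\Big)^{-1},\qquad R(\lambda):=\lim_{T\to\infty}R_T(\lambda).
$$
The limit is decreasing and exists in the strong operator topology.

\begin{thm} For every $\xi$ in $E$ the function $\lambda\mapsto\langle R(\lambda)\xi,\xi\rangle$ is convex on $\R$. For all $\lambda$ and all positive $\epsilon$ and $T$,
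\be\label{main}
0\leq R(\lambda)-R(\lambda+\epsilon)\leq\epsilon,\qquad 0\leq R_T(\lambda)-R(\lambda)\leq 1/T .
\ee
\end{thm}

The constants in (\ref{split}) and (\ref{main}) are attained by the flat norms $e^{-as}|h|^2$ on $\C$. The second estimate in (\ref{main}) shows that $R_T$ converges in operator norm, at a rate which is the same for all families of positive curvature. This gives an analog in infinite rank of the semicontinuity theorem of Demailly and Koll\'ar, Corollary \ref{stab}. For the norms defined by a plurisubharmonic function we get a convexity property of Bergman kernels, Corollary \ref{berg}. (Continuity of Bergman kernels in the weight, and its relation to openness, is studied by Chen in \cite{C}.)

It is natural to ask if closures repair the openness theorem for Hilbert bundles in general. Following Lempert, we call a possibly infinite metric on a Hilbert bundle {\it semipositive} if it is an increasing limit of $C^2$ metrics with semipositive Nakano curvature. Consider a decreasing sequence of such metrics, whose limit is bounded below by a continuous metric. By \cite[Theorem 1.2]{L}, a holomorphic germ which is square integrable for the limit is square integrable for some member of the sequence, provided the rank is finite or the germs of the latter kind form a locally finitely generated sheaf. Lempert shows that this proviso cannot simply be dropped and raises the problem of weakening it. Our last theorem shows that without it not even an approximate version of the conclusion remains.

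\begin{thm} Let $\Delta$ be the unit disc. There are a separable Hilbert space $H$, a vector $e$ in $H$, and a decreasing sequence of semipositive metrics $|\cdot|_{j,z}$ on $\Delta\times H$, bounded below by a constant metric, with the following properties.

(a) For some constant $C$, $\lim_j|e|_{j,z}\leq C$ for almost every $z$ in $\Delta$.

(b) On no disc $V\subset\Delta$ is the constant section $e$ a locally uniform limit of holomorphic sections, each locally square integrable for one of the metrics $|\cdot|_{j}$.
\end{thm}

The scope of these results should be stated plainly. They settle the questions on infinite rank from \cite{B2} and \cite{B3}, but this is a narrower matter than the openness theorem itself. Applied to the local integrability of a single function $|f|^2e^{-u}$, they give back what is already known from \cite{GZ} and \cite{G}.

\section{Hilbert norms of positive curvature}

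Fix a scalar product on $E$. By a family of Hilbert norms we mean that $\|h\|^2_s=\langle P(s)h,h\rangle$ for $s\geq0$, where the $P(s)$ are positive invertible operators, and $P$ and
$$
G:=P^{-1}
$$
are bounded on bounded intervals. For a decreasing family of equivalent norms the boundedness is automatic. We identify a vector $\xi$ with the functional $\langle\cdot,\xi\rangle$, so that
$$
\|\xi\|^2_{*s}=\langle G(s)\xi,\xi\rangle .
$$
As in \cite{B2}, the family has {\it positive curvature} if $\log\|\xi(\zeta)\|^2_{*\Re\zeta}$ is subharmonic for every local holomorphic section $\xi(\zeta)$ of the dual bundle over the right half plane. (Our identification is antilinear, but this makes no difference, since the norms are invariant under $\zeta\mapsto\bar\zeta$.) In particular $\log\|\xi\|^2_{*s}$ is convex for $s>0$, so the dual norms have a limit as $s\to0$. We always take $\|\cdot\|_{*0}$ to be this limit. No other regularity is assumed.

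It is convenient to compute first with smooth families. Let us say that $P$ is {\it logconcave} on an interval if it is $C^2$ in operator norm, its values are positive and invertible, and
\be\label{lc}
P''\leq P'P^{-1}P'.
\ee
Since $P'P^{-1}P'-P''=P(G''-G'PG')P$, this is equivalent to
\be\label{lcd}
G''\geq G'PG'.
\ee
If $P$ is logconcave, so is $e^{\lambda s}P$, because $P'P^{-1}P'-P''$ just gets multiplied by $e^{\lambda s}$.

All our estimates come from the next proposition.

\begin{prop}\label{key} Let $P$ be logconcave on $[a,T]$ and let $h$ lie in $E$. Put
$$
\xi:=\int_a^TP(s)h\,ds .
$$
Then
\be\label{k1}
\langle G'(a)\xi,\xi\rangle\leq\int_a^T\|h\|^2_s\,ds,
\ee
\be\label{k2}
\int_a^T(s-a)\|h\|_s^2\,ds\leq\|\xi\|^2_{*a},
\ee
and
\be\label{k3}
(T-a)^2\|h\|^2_T\leq\|\xi\|^2_{*a}.
\ee
\end{prop}
\begin{proof} We may assume $h\neq0$. Let
$$
\eta(s):=\int_s^TP(t)h\,dt,\qquad y:=G'\eta,\qquad M:=\langle G'\eta,\eta\rangle,\qquad N:=\langle G\eta,\eta\rangle .
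$$
Then $\eta(a)=\xi$, $\eta(T)=0$ and $\eta'=-Ph$. By (\ref{lcd}),
$$
M'=\langle G''\eta,\eta\rangle-2\Re\langle y,Ph\rangle\geq\|y\|_s^2-2\Re\langle y,Ph\rangle=\|y-h\|^2_s-\|h\|^2_s .
$$
Since $M(T)=0$, integration gives (\ref{k1}). Next,
$$
N'=M-2\Re\langle h,\eta\rangle=\Re\langle y-2h,\eta\rangle,
$$
and therefore
\be\label{N}
N''=M'+2\|h\|^2_s\geq\|y-h\|^2_s+\|h\|^2_s .
\ee
As $N(T)=N'(T)=0$, we have $N(a)=\int_a^T(s-a)N''ds$, so (\ref{k2}) follows from (\ref{N}).

The right hand side of (\ref{N}) is also at least $\|y-2h\|^2_s/2$. Hence
$$
(N')^2\leq\|y-2h\|^2_s\,\|\eta\|^2_{*s}\leq 2N''N .
$$
Since $N>0$ for $s<T$, this means that $\sqrt N$ is convex. It vanishes at $T$, so $\sqrt{N(s)}/(T-s)$ is nonincreasing. The limit of this quotient as $s\to T$ is $\|P(T)h\|_{*T}=\|h\|_T$, which proves (\ref{k3}).
\end{proof}

The first inequality implies that tails of logconcave functions are logconcave. In finite rank this is a special case of the matrix valued Pr\'ekopa theorem of Raufi, \cite{R}; see also Cordero-Erausquin, \cite{CE}.

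\begin{lma}\label{tail} If $P$ is bounded and logconcave on $[0,T)$, then so is $F(s):=\int_s^TP(t)\,dt$.
\end{lma}
\begin{proof} Let $s<T'<T$. By (\ref{k1}) on $[s,T']$, with $h=(\int_s^{T'}P)^{-1}\xi$ and $\xi$ arbitrary,
\be\label{slope}
G'(s)\leq\Big(\int_s^{T'}P(t)\,dt\Big)^{-1}.
\ee
Letting $T'\to T$ we get $G'\leq F^{-1}$. Thus
$$
F''=-P'=PG'P\leq PF^{-1}P=F'F^{-1}F' .\qedhere
$$
\end{proof}

We can now prove the operator version of the moment inequality from the introduction.

\begin{prop}\label{mom} Let $P$ be logconcave on $[0,T]$ and put $M_k:=\int_0^Ts^kP(s)\,ds$. Then
$$
M_2\leq 2M_1M_0^{-1}M_1 .
$$
\end{prop}
\begin{proof} Three applications of Lemma \ref{tail} show that
$$
F(s):=\frac12\int_s^T(t-s)^2P(t)\,dt
$$
is logconcave on $[0,T)$. We have $F(0)=M_2/2$, $F'(0)=-M_1$ and $F''(0)=M_0$, so (\ref{lc}) gives $M_1^{-1}M_0M_1^{-1}\leq 2M_2^{-1}$. Inversion reverses the order of positive operators, and the claim follows.
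\end{proof}

\subsection{Smoothing}
Now let $P$ be any family of positive curvature. The functions $\langle G(s)\xi,\xi\rangle$, for $\xi$ in the unit ball, are convex and locally uniformly bounded. They are therefore locally uniformly Lipschitz on $(0,\infty)$, so $G$ is continuous there in operator norm. Take a smooth function $\sigma\geq0$ with support in $(1,2)$ and integral one, and put
$$
G_\delta(s):=\int G(s+\delta r)\sigma(r)\,dr,\qquad P_\delta:=G_\delta^{-1}.
$$
These functions are smooth in operator norm for $s>-\delta$. On any interval $[0,T]$ they are bounded, uniformly for $0<\delta\leq1$.

We claim that $P_\delta$ is logconcave on $[0,\infty)$. Let $\xi(\zeta)=\xi+(\zeta-s)\eta$. The function $\langle G_\delta(\Re\zeta)\xi(\zeta),\xi(\zeta)\rangle$ is an average of subharmonic functions. Computing its Laplacian at $\zeta=s$ we find
$$
\langle G_\delta''\xi,\xi\rangle+4\Re\langle G_\delta'\xi,\eta\rangle+4\langle G_\delta\eta,\eta\rangle\geq0,
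$$
and the choice $\eta=-P_\delta G_\delta'\xi/2$ gives (\ref{lcd}).

As $\delta\to0$, $\langle G_\delta(s)\xi,\xi\rangle$ tends to $\|\xi\|^2_{*s}$ for every $s\geq0$. By dominated convergence
\be\label{conv}
\int_a^Te^{\lambda s}P_\delta(s)\,ds\longrightarrow\int_a^Te^{\lambda s}P(s)\,ds,\qquad 0\leq a<T<\infty,
\ee
in operator norm, and hence the inverses converge as well.

\section{Laplace transforms and the proofs of Theorems 1.1 and 1.2}

We start with Theorem 1.2, which we prove first on a finite interval.

\begin{prop}\label{finite} Let $P$ be a family of positive curvature. Then $R_T(\lambda)$ is convex in $\lambda$, and for $\epsilon>0$ and $T'>T$,
$$
0\leq R_T(\lambda)-R_T(\lambda+\epsilon)\leq\epsilon\,G(0),\qquad
0\leq R_T(\lambda)-R_{T'}(\lambda)\leq\Big(\frac1T-\frac1{T'}\Big)G(0).
$$
\end{prop}
\begin{proof} By subsection 2.1 we may assume that $P$ is logconcave on $[0,\infty)$. It is then enough to show that
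$$
\partial^2_\lambda R_T\geq0,\qquad 0\leq-\partial_\lambda R_T\leq G(0),\qquad 0\leq-\partial_TR_T\leq G(0)/T^2 .
$$
Replacing $P$ by $e^{\lambda s}P$, which does not change $G(0)$, we need only do this for $\lambda=0$. There $R_T=M_0^{-1}$, and by Proposition \ref{mom}
$$
\partial_\lambda^2R_T=M_0^{-1}\big(2M_1M_0^{-1}M_1-M_2\big)M_0^{-1}\geq0 .
$$
Given $\xi$, let $h=M_0^{-1}\xi$. Then
$$
-\langle\partial_\lambda R_T\xi,\xi\rangle=\int_0^Ts\|h\|^2_s\,ds\quad\text{and}\quad-\langle\partial_TR_T\xi,\xi\rangle=\|h\|_T^2,
$$
so the other two estimates are (\ref{k2}) and (\ref{k3}) with $a=0$.
\end{proof}

In Theorems 1.1 and 1.2 the scalar product is the one at $s=0$, so $G(0)=1$. Theorem 1.2 follows if we let $T$, respectively $T'$, go to infinity.

\subsection{Conclusion of the proof of Theorem 1.1}
The norm of $H_\lambda$ dominates a multiple of the norm of $E$, and by Fatou's lemma $H_\lambda$ is complete. The next lemma says that $R(\lambda)$ is its reproducing kernel.

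\begin{lma}\label{ker} For any $\xi$ in $E$ the vector $R(\lambda)\xi$ lies in $H_\lambda$, and
$$
\langle h,\xi\rangle=\langle h,R(\lambda)\xi\rangle_{(\lambda)}\quad\text{for all $h$ in $H_\lambda$.}
$$
\end{lma}
\begin{proof} Let $k_T=R_T(\lambda)\xi$ and $k=R(\lambda)\xi=\lim k_T$. Since
$$
\int_0^Te^{\lambda s}\|k_T\|^2_s\,ds=\langle k_T,\xi\rangle,
$$
Fatou's lemma gives $\|k\|^2_{(\lambda)}\leq\langle k,\xi\rangle$. On the other hand, for any $h$ in $H_\lambda$,
$$
2\Re\langle h,\xi\rangle-\|h\|^2_{(\lambda)}\leq 2\Re\langle h,\xi\rangle-\int_0^Te^{\lambda s}\|h\|_s^2\,ds\leq\langle k_T,\xi\rangle .
$$
So the left hand side is always at most $\langle k,\xi\rangle$, and for $h=k$ it is at least $\langle k,\xi\rangle$. Hence $k$ maximizes it over $H_\lambda$, which is the statement of the lemma.
\end{proof}

In particular the range of $R(\lambda)$ is dense in $H_\lambda$. We now turn the inequality between kernels into a decomposition of vectors, in the manner of Aronszajn, \cite{A}. Let $J$ be the inclusion of $H_{\lambda+\epsilon}$ in $H_\lambda$. It is a contraction, and we define
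$$
h_\epsilon:=J^*h,\qquad D_\epsilon:=1-JJ^* .
$$
Then $0\leq D_\epsilon\leq1$ on $H_\lambda$ and $h-h_\epsilon=D_\epsilon h$. By Lemma \ref{ker}, $J^*R(\lambda)\xi=R(\lambda+\epsilon)\xi$. Hence, if $k=R(\lambda)\xi$, Theorem 1.2 gives
\be\label{D}
\langle D_\epsilon k,k\rangle_{(\lambda)}=\langle(R(\lambda)-R(\lambda+\epsilon))\xi,\xi\rangle\leq\epsilon\|\xi\|_0^2 .
\ee
By the Cauchy inequality for the form defined by $D_\epsilon$,
$$
|\langle h-h_\epsilon,\xi\rangle|^2=|\langle D_\epsilon h,k\rangle_{(\lambda)}|^2\leq\epsilon\|\xi\|^2_0\,\langle D_\epsilon h,h\rangle_{(\lambda)}=\epsilon\|\xi\|_0^2\big(\|h\|^2_{(\lambda)}-\|h_\epsilon\|^2_{(\lambda+\epsilon)}\big).
$$
Since $\xi$ is arbitrary, this is (\ref{split}). As $D_\epsilon^2\leq D_\epsilon$, (\ref{D}) also shows that $D_\epsilon k\to0$ in $H_\lambda$ for a dense set of vectors $k$. The $D_\epsilon$ are contractions, so $h_\epsilon\to h$ for every $h$ in $H_\lambda$.

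It remains to determine the annihilator of $H_\lambda$. Let $\xi\neq0$ and put
$$
g(s):=e^{-\lambda s}\|\xi\|^2_{*s}.
$$
Since $\log g$ is convex, (\ref{lelong}) holds if and only if $g$ is bounded. For any $h$ and $s$,
$$
|\langle h,\xi\rangle|^2\leq g(s)\,e^{\lambda s}\|h\|^2_s .
$$
If $g$ is bounded and $h$ lies in $H_\lambda$, the right hand side is integrable over $(0,\infty)$, so $\langle h,\xi\rangle=0$.

For the converse, let $1<a<T$. We have
\be\label{diff}
g(a)-g(a-1)\leq\Big\langle\Big(\int_a^Te^{\lambda s}P(s)\,ds\Big)^{-1}\xi,\xi\Big\rangle .
\ee
If $P$ is logconcave this follows from the convexity of $g$ and from (\ref{slope}) applied to $e^{\lambda s}P$, and in general it follows by subsection 2.1. The convergence of $\int e^{\lambda s}\|h\|^2_sds$ does not depend on where the integral starts. So, by Lemma \ref{ker} for the half line $[a,\infty)$, the right hand side of (\ref{diff}) converges as $T\to\infty$ to the squared norm of $\xi$ as a functional on $H_\lambda$, for an equivalent norm on that space. If $\xi$ vanishes on $H_\lambda$ we conclude that $g(a)\leq g(a-1)$ for all $a>1$. Hence $g$ is bounded, and Theorem 1.1 is proved. \qed

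\subsection{Two consequences}
Since the rate $1/T$ does not depend on the family, we can vary the norms themselves, and not only the exponent.

\begin{cor}\label{stab} Let $P_j$ and $P$ be families of positive curvature. Assume that $P_j(s)\to P(s)$ strongly for each $s$, and that $P_j$ and $P_j^{-1}$ are bounded on bounded intervals, uniformly in $j$. Then the corresponding operators $R^j(\lambda)$ converge strongly to $R(\lambda)$. If moreover $P_j\geq P$, then every vector in $H_\lambda$ is the limit in $H_\lambda$ of vectors $h_j$ with
$$
\int_0^\infty e^{\lambda s}\langle P_j(s)h_j,h_j\rangle\,ds<\infty .
$$
\end{cor}
\begin{proof} For fixed $T$ the operators $\int_0^Te^{\lambda s}P_j\,ds$ converge strongly and are uniformly bounded below, so $R^j_T(\lambda)\to R_T(\lambda)$ strongly. By Proposition \ref{finite} the norm of $R_T^j(\lambda)-R^j(\lambda)$ is at most $\|P_j(0)^{-1}\|/T$, and similarly for $P$. This gives the first claim. If $P_j\geq P$, Lemma \ref{ker} implies that
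$$
\|R^j(\lambda)\xi-R(\lambda)\xi\|^2_{(\lambda)}\leq\langle(R(\lambda)-R^j(\lambda))\xi,\xi\rangle\to0 .
$$
The second claim follows, since the range of $R(\lambda)$ is dense in $H_\lambda$.
\end{proof}

Let us return to plurisubharmonic functions. Let $B$ be the unit ball in $\C^n$ and let $K_B(z)$ be its Bergman kernel on the diagonal. For $u<0$ let $K(\lambda,u;z)$ be the Bergman kernel on the diagonal for the weight
$$
\frac{e^{-\lambda u}-1}{\lambda}=\int_0^{-u}e^{\lambda s}ds .
$$

\begin{cor}\label{berg} Let $u\not\equiv-\infty$ be plurisubharmonic in $B$ with $\sup u<0$. Then $K(\lambda,u;z)$ is a convex function of $\lambda$ on $\R$, with slope between $-K_B(z)$ and $0$. Moreover, for $T>0$,
$$
0\leq K(\lambda,\max(u,-T);z)-K(\lambda,u;z)\leq K_B(z)/T .
$$
\end{cor}
\begin{proof} Let $E$ be the Bergman space of $B$. We use Berndtsson's theorem from \cite{B1}, in the form of \cite[Theorem 2.3]{B2}: if $v_\zeta(z)$ is plurisubharmonic in $(\zeta,z)$ and bounded in $z$, the norms $\int_B|h|^2e^{-v_\zeta}$ on $E$ have positive curvature. It applies, for any $q>|\lambda|$, to
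$$
\|h\|_s^2=\int_B|h|^2e^{-q\max(u+s,0)}.
$$
If $\xi$ represents evaluation at $z$, then $\|\xi\|^2_0=K_B(z)$, and $\langle R_T(\lambda)\xi,\xi\rangle$ is the Bergman kernel for the weight
$$
\int_0^Te^{\lambda s-q\max(u+s,0)}ds .
$$
By Lemma \ref{ker} this holds also for $T=\infty$. With $\tau=\min(-u,T)$, this weight exceeds $\int_0^\tau e^{\lambda s}ds$ by at most $e^{\lambda\tau}/(q-|\lambda|)$. Since $\tau$ is bounded below by a positive constant, the quotient of the two weights tends to 1 uniformly as $q\to\infty$. The corollary therefore follows from Theorem 1.2.
\end{proof}

\section{General Hilbert bundles and the proof of Theorem 1.3}

Let $W$ be the Sobolev space $W_0^{1,2}$ of the disc $2\Delta$, with variable $w$, and let $H$ be its dual. Thus $H$ is a separable Hilbert space of distributions on $2\Delta$. We write $(f,v)$ for the bilinear pairing, $\|f\|$ for the norm in $H$, and $\dbar$ for the derivative with respect to the conjugate variable. The vector $e$ will be the constant function 1.

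For $z$ in $\Delta$, let $\Theta_z$ be the operator of multiplication by $w-z$ on $H$. These operators are uniformly bounded and depend holomorphically on $z$. The equation $\Theta_zf=e$ has the solution
$$
f_z:=1/(w-z).
$$
It is bounded in $L^{3/2}(2\Delta)$, hence in $H$, but it is not holomorphic in $z$. The idea of using such a solution comes from the bounded local resolvents in the theory of seminormal operators, see \cite{Cl}. By Cauchy's formula
\be\label{cauchy}
(f_z,\dbar\phi)=-\pi\phi(z),\qquad\phi\in C_c^\infty(2\Delta).
\ee

Since a point has zero capacity, there are smooth functions $0\leq\theta_\epsilon\leq1$ on $\C$, equal to 0 near the origin and to 1 for $|w|\geq\epsilon$, such that $1-\theta_\epsilon\to0$ in $W^{1,2}(\C)$. Put $k_\epsilon(w):=\theta_\epsilon(w)/w$. If $\Theta_zf=F$ and $v$ lies in $C_c^\infty(2\Delta)$, then
\be\label{div}
(f,v)=\lim_{\epsilon\to0}\,(f,v\,\theta_\epsilon(\cdot-z))=\lim_{\epsilon\to0}\,(F,v\,k_\epsilon(\cdot-z)).
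\ee
In particular $\Theta_z$ is injective.

The obstruction to approximation will be the restriction to the diagonal $z=w$. Let $V\subset\Delta$ be a disc with center $a$, and let $F(z)=\sum F_l(z-a)^l$ be holomorphic from $V$ to $H$. For $\chi$ in $C_c^\infty(V)$ put
$$
\Lambda(F,\chi):=\sum_l\,(F_l,\chi_l),\qquad\chi_l(w):=(w-a)^l\chi(w).
$$
If the support of $\chi$ lies in $|w-a|\leq r$, the $C^2$-norm of $\chi_l$ is $O((l+1)^2r^l)$. By the Cauchy estimates the series converges, and $\Lambda(F,\chi)$ is continuous under locally uniform convergence of $F$. Note that $\Lambda(e,\chi)=\int\chi$.

\begin{lma}\label{diag} Assume that $F(z)=\Theta_zf(z)$ for almost every $z$ in $V$, where $\|f(z)\|$ is bounded by a locally integrable function. Then, for $\chi$ in $C_c^\infty(V)$ and $v$ in $C_c^\infty(2\Delta)$,
$$
\pi\Lambda(F,\chi v)=\int_V\dbar\chi(z)\,(f(z),v)\,dm(z).
$$
\end{lma}
\begin{proof} Inserting the power series of $F$ we get
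$$
\int_V\dbar\chi(z)\,(F(z),v\,k_\epsilon(\cdot-z))\,dm(z)=\sum_l\,(F_l,v\,(k_\epsilon*\dbar\chi_l)).
$$
The integrand on the left is bounded by $C|\dbar\chi|\,\|f(z)\|$, so by (\ref{div}) the left hand side converges to the integral in the lemma. On the right, $k_\epsilon\to1/w$ in $L^1_{\rm loc}$. Hence $k_\epsilon*\dbar\chi_l$ converges to $\pi\chi_l$ in $C^1(2\Delta)$, with $C^1$-norms that are $O((l+1)^2r^l)$ uniformly in $\epsilon$. We can therefore pass to the limit term by term.
\end{proof}

We now construct the metrics. For $k\geq1$ choose smooth functions $\beta_k$, $p_k$ and $\alpha_k$ on $\R$, of period one, as follows. The function $\beta_k$ is supported in $[0,2^{-k}]+\Z$ and has derivative 1 on some open interval $I_k$. The function $p_k$ is supported in $I_k+\Z$ and has mean value one. Finally $\alpha_k'=1-p_k$. Then
\be\label{one}
\alpha_k'+p_k\beta_k'=1 .
\ee
With $x=\Re w$, put
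$$
A_k(w):=N_k^{-1/2}\alpha_k(N_kx),\qquad B_k(w):=N_k\,\beta_k(N_kx),
$$
where the integers $N_k\to\infty$ are so large that $|A_k|\leq2^{-k}$ and $\|p_k\|_{C^1}/N_k\to0$. Fix $\kappa$ in $C_c^\infty(2\Delta)$, equal to 1 on $\Delta$, and let
$$
a_k:=\dbar(\kappa A_k),\qquad b_k:=\dbar(\kappa B_k).
$$
For $f$ in $H$ and $j\geq1$ define
$$
q_j(f):=\|f\|^2+\sum_k|(f,a_k)|^2+\frac1j\sum_k|(f,b_k)|^2 .
$$
The elements with $q_j(f)<\infty$ form a Hilbert space $K_j$, continuously included in $H$. Our metrics are
$$
|F|^2_{j,z}:=q_j(f)\quad\text{if } F=\Theta_zf,
$$
and $|F|_{j,z}=\infty$ if $F$ is not in the range of $\Theta_z$. They decrease with $j$, and $\|F\|\leq C|F|_{j,z}$ with $C$ independent of $j$ and $z$.

To see that they are semipositive, put for $m\geq1$
$$
|F|^2_{j,z,m}:=\min\{q_j(f)+m\|g\|^2;\ \Theta_zf+g=F\}.
$$
This is the quotient of a constant metric on $K_j\oplus H$ under a surjective map that depends holomorphically on $z$. It is therefore smooth with semipositive curvature, and over a one dimensional base the notions of Griffiths and Nakano coincide. These metrics increase with $m$ and are at most $|F|^2_{j,z}$. If they stay below a constant $A$, the minimizers $(f_m,g_m)$ satisfy $q_j(f_m)\leq A$ and $g_m\to0$. A weak limit $f$ of a subsequence of $f_m$ in $K_j$ then has $\Theta_zf=F$ and $q_j(f)\leq A$. Hence the limit as $m\to\infty$ is $|F|^2_{j,z}$, as required.

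\subsection{Conclusion of the proof of Theorem 1.3}
By (\ref{cauchy}),
$$
|e|^2_{j,z}=\|f_z\|^2+\pi^2\sum_k|A_k(z)|^2+\frac{\pi^2}j\sum_k|B_k(z)|^2 .
$$
The first two terms are bounded on $\Delta$. The part of $\Delta$ where $B_k\neq0$ has area at most $4\cdot2^{-k}$, so for almost every $z$ the last sum has only finitely many nonzero terms. Letting $j\to\infty$ we get (a).

For (b), let $F$ be holomorphic in $V$ and locally square integrable for the $j$th metric. Then $F(z)=\Theta_zf(z)$ almost everywhere, with $q_j(f(z))$ locally integrable. Take $\rho$ in $C_c^\infty(V)$ with integral one. By (\ref{one}),
$$
\rho=\phi_ka_k+\psi_kb_k,\quad\text{where}\quad\phi_k:=2N_k^{-1/2}\rho,\quad\psi_k:=2N_k^{-2}p_k(N_kx)\rho .
$$
By our choice of $N_k$, both $\dbar\phi_k$ and $\dbar\psi_k$ tend to zero uniformly. Lemma \ref{diag} and the Cauchy inequality give
$$
\pi|\Lambda(F,\rho)|\leq\big(\|\dbar\phi_k\|_{L^2}+\sqrt j\,\|\dbar\psi_k\|_{L^2}\big)\Big(\int_{{\rm supp}\,\rho}|F(z)|^2_{j,z}\,dm(z)\Big)^{1/2}.
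$$
Letting $k\to\infty$ we see that $\Lambda(F,\rho)=0$. Thus one continuous functional vanishes on all the sections in (b), for all $j$, while $\Lambda(e,\rho)=1$. This proves Theorem 1.3. \qed

\subsection{A final remark}
The metrics in Theorem 1.3 degenerate on a dense subset of the base. In Corollary \ref{stab} the norms are locally uniformly equivalent and can degenerate only as $s\to\infty$, where Proposition \ref{key} controls them. That proposition uses the Hilbert structure throughout, and I do not know if the density statement of Theorem 1.1 holds for positively curved families of Banach norms.

\begin{thebibliography}{99}

\bibitem{A} {\sc N. Aronszajn}: {\it Theory of reproducing kernels}, Trans. Amer. Math. Soc. 68 (1950).

\bibitem{B1} {\sc B. Berndtsson}: {\it Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009).

\bibitem{B2} {\sc B. Berndtsson}: {\it The openness conjecture for plurisubharmonic functions}, arXiv:1305.5781.

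\bibitem{B3} {\sc B. Berndtsson}: {\it Lelong numbers and vector bundles}, arXiv:1708.06972.

\bibitem{C} {\sc B.-Y. Chen}: {\it Parameter dependence of the Bergman kernels}, Adv. Math. 299 (2016).

\bibitem{Cl} {\sc K. Clancey}: {\it Seminormal operators}, Lecture Notes in Math. 742, Springer, 1979.

\bibitem{CE} {\sc D. Cordero-Erausquin}: {\it On matrix-valued log-concavity and related Pr\'ekopa and Brascamp-Lieb inequalities}, Adv. Math. 351 (2019).

\bibitem{DK} {\sc J.-P. Demailly and J. Koll\'ar}: {\it Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem{G} {\sc Q. Guan}: {\it A sharp effectiveness result of Demailly's strong openness conjecture}, Adv. Math. 348 (2019).

\bibitem{GZ} {\sc Q. Guan and X. Zhou}: {\it A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015).

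\bibitem{KPB} {\sc S. Karlin, F. Proschan and R. E. Barlow}: {\it Moment inequalities of P\'olya frequency functions}, Pacific J. Math. 11 (1961).

\bibitem{L} {\sc L. Lempert}: {\it Modules of square integrable holomorphic germs}, arXiv:1404.0407.

\bibitem{NW} {\sc T. T. H. Nguyen and X. Wang}: {\it A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa-Takegoshi extension theorem}, arXiv:2111.08422.

\bibitem{R} {\sc H. Raufi}: {\it Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem}, arXiv:1311.7343.

\end{thebibliography}

\end{document}
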